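\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\E}{\mathbf{E}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ha}{\mathscr{H}}
\newcommand{\demo}{\hfill$\blacktriangle$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Blocking technique without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

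\begin{abstract}
Kiwerski and Tomaszewski used interpolation theory and symmetrization to put the norms of Tandori, down and Ces\`aro spaces in dyadic block form. We give a short elementary proof, for functions and sequences together. Its main point is that the least decreasing majorant and the dyadic block supremum of a function have the same distribution up to a factor of two. The constants obtained for Tandori and down spaces are the best possible in the class of rearrangement invariant spaces. One case of the original statement, concerning down spaces of sequence spaces that are not rearrangement invariant, turns out to be false. There we give a counterexample and prove the result under a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\subsection{Motivation and goal}
Let $X$ be a Banach ideal space on $(0,\infty)$ or on $\N$, with K\"othe dual $X^\times$. For a measurable function $f$ put
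\[
\widetilde f(t)\coloneqq\esssup_{s\ge t}\abs{f(s)}
\quad\text{and}\quad
\Ha f(t)\coloneqq\frac1t\int_{(0,t]}\abs f .
\]
The {\bf Tandori space} $\widetilde X$, the {\bf down space} $X^\downarrow$ and the {\bf Ces\`aro space} $\mathscr CX$ are given by
\[
\norm f_{\widetilde X}\coloneqq\norm{\widetilde f}_X,\qquad
\norm f_{X^\downarrow}\coloneqq\sup_g\int\abs f g,\qquad
\norm f_{\mathscr CX}\coloneqq\norm{\Ha f}_X,
\]
where $g$ runs over the non-negative non-increasing functions with $\norm g_{X^\times}\le1$.

The blocking technique expresses such norms through the size of $f$ on the separate intervals $\Delta_j\coloneqq[2^j,2^{j+1})$. Grosse-Erdmann \cite{GE98} developed it for weighted Lebesgue spaces, and Astashkin, Le\'snik and Maligranda \cite{ALM19} obtained related descriptions for Lorentz and Marcinkiewicz spaces. The version for general $X$ is the main result of Kiwerski and Tomaszewski \cite{KT24}, who base their interpolation and factorization theorems on it. Our goal is to prove it directly from the definitions.

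\subsection{Results}
Following Kalton \cite{Kal93}, let $\E(X)$ be the sequence space with the norm $\norm{\{x_j\}}_{\E(X)}\coloneqq\norm{\sum_jx_j\chi_{\Delta_j}}_X$. Theorems~\ref{T:tandori}, \ref{T:down} and~\ref{T:cesaro} below give the following.

\vspace{5pt}\noindent{\bf Synopsis. Block forms.}
{\it Let $X$ be a Banach function or sequence space which is rearrangement invariant or has non-trivial Boyd indices.
\begin{enumerate}
\item[(a)] We have $\norm f_{\widetilde X}\approx\bigl\|\{\norm{f\chi_{\Delta_j}}_\infty\}_j\bigr\|_{\E(X)}$.
\item[(b)] Let $X$ have the Fatou property. If $X$ is a function space, or a rearrangement invariant sequence space, then
\[
\norm f_{X^\downarrow}\approx\bigl\|\{2^{-j}\norm{f\chi_{\Delta_j}}_1\}_j\bigr\|_{\E(X)} .
\]
For the other sequence spaces this holds if, and only if, $\Ha$ is bounded on $X$.
\item[(c)] If the lower Boyd index satisfies $\alpha_X>1$, then $\norm f_{\mathscr CX}\approx\bigl\|\{2^{-j}\norm{f\chi_{\Delta_j}}_1\}_j\bigr\|_{\E(X)}$.
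\end{enumerate}
For rearrangement invariant $X$, the two sides in {\rm(a)} and in {\rm(b)} differ by a factor of at most~$2$.}
\vspace{5pt}

These are Theorems~4.4.1 and~4.4.2 and Corollary~4.4.5 of \cite{KT24}, with two changes. First, the Fatou property is no longer assumed in (a) and (c). The second change is a correction.

\begin{warning}
In \cite[Theorem~4.4.1]{KT24} the equivalence in (b) is asserted for every sequence space with the Fatou property and non-trivial Boyd indices.\footnote{The formula printed there has the $\ell_\infty$-norm on the blocks. This is a misprint for the $\ell_1$-norm used in its proof. Our counterexample applies to both readings.} This is false; see Example~\ref{E:counter}. So the condition on $\Ha$ in (b) cannot be omitted.
\end{warning}

\subsection{Overview of the key ideas}
The proof in \cite{KT24} first replaces $X$ by its symmetrization, which must be shown to be normable and to have the same discretization. It then uses the Calder\'on--Mityagin theorem to represent $X$ as a $\mathscr K$-method space, commutes $\E$ with the interpolation functor, and interpolates a sublinear operator. The down space is reached by computing the K\"othe duals of symmetrizations, of direct sums and of $\E(X)$. The Ces\`aro space is reached through Sinnamon's theorem \cite{Si01} that $X^\downarrow=\mathscr CX$. We know of no other proof in this generality.

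We need none of these steps. The block norms are the $X$-norms of the step functions
\[
Sf\coloneqq\sum_j\norm{f\chi_{\Delta_j}}_\infty\,\chi_{\Delta_j}
\quad\text{and}\quad
Af\coloneqq\sum_j2^{-j}\norm{f\chi_{\Delta_j}}_1\,\chi_{\Delta_j}.
\]
A dyadic block is at least as long as all the earlier blocks together. Hence the measures of $\{\widetilde f>\lambda\}$ and $\{Sf>\lambda\}$ are both determined, up to a factor of $2$, by the last block on which $\abs f$ exceeds $\lambda$. This proves (a) for rearrangement invariant spaces. The other case of (a), and also (c), come from pointwise bounds by a geometric series of dilations. Part (b) follows from (a), applied to $X^\times$, and the identity $\int(Af)h=\int f(Ah)$. Appendix~\ref{S:notes} says which ingredients come from earlier work.

\section{{\bf Toolbox}}

\subsection{Notation and terminology}
Either $\Omega=(0,\infty)$ with Lebesgue measure and $\J=\mathbb Z$, or $\Omega=\N=\{1,2,\dots\}$ with counting measure and $\J=\{0,1,\dots\}$. The measure is denoted by $\mu$ and intervals are taken inside $\Omega$. In both cases $\mu(\Delta_j)=\mu((0,2^j])=2^j$ for $j\in\J$. The sign $\approx$ denotes a two-sided estimate with constants depending only on $X$.

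A {\bf Banach ideal space} is a Banach space $X$ of measurable functions on $\Omega$, containing a strictly positive function, such that $\abs f\le\abs g$ and $g\in X$ imply $f\in X$ and $\norm f_X\le\norm g_X$. We call it a {\bf function space} or a {\bf sequence space} according to $\Omega$. It has the {\bf Fatou property} if $0\le f_n\uparrow f$ implies $\norm{f_n}_X\uparrow\norm f_X$, where $\norm f_X\coloneqq\infty$ for $f\notin X$. It is {\bf rearrangement invariant} ({\bf r.i.}) if $\norm f_X$ depends only on the distribution function $d_f(\lambda)\coloneqq\mu(\{\abs f>\lambda\})$. The {\bf K\"othe dual} is normed by $\norm h_{X^\times}\coloneqq\sup\{\int\abs{fh}\colon\norm f_X\le1\}$.

Everything below depends only on moduli, so from now on functions take values in $[0,\infty]$, with $0\cdot\infty=0$. We use three textbook facts (see \cite[Chapter~15]{Za67}, \cite[Chapter~II]{KPS82} and \cite{BS88}).
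\begin{enumerate}
\item[(F1)] $\norm{\sum_{k\ge0}f_k}_X\le\sum_{k\ge0}\norm{f_k}_X$.
\item[(F2)] If $X$ has the Fatou property, then $\norm f_X=\sup\{\int fh\colon\norm h_{X^\times}\le1\}$.
\item[(F3)] If $X$ is r.i., then so is $X^\times$, the inequality $d_f\le d_g$ implies $\norm f_X\le\norm g_X$, and the dilations defined next satisfy $\norm{D_s}_{X\to X}\le\max\{1,s\}$.
\end{enumerate}

\subsection{Boyd indices}
The {\bf dilation operators} are those of \cite{KT24}. On $(0,\infty)$ they are $D_sf(t)\coloneqq f(t/s)$ for $s>0$. On $\N$ only $s=m$ and $s=1/m$ with $m\in\N$ are admitted, and
\[
D_mf(n)\coloneqq f(\lceil n/m\rceil),\qquad
D_{1/m}f(n)\coloneqq\frac1m\sum_{(n-1)m<k\le nm}f(k).
\]
If they are all bounded on $X$, the {\bf Boyd indices} $\alpha_X$ and $\beta_X$ are the limits of $\log s/\log\norm{D_s}_{X\to X}$ as $s\to\infty$ and as $s\to0$, respectively. They are {\bf non-trivial} if $1<\alpha_X\le\beta_X<\infty$. In that case there are $C>0$ and $0<\varepsilon\le1/2$ such that
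\begin{equation}\label{B}\tag{B}
\norm{D_s}_{X\to X}\le C\max\{s^\varepsilon,s^{1-\varepsilon}\}\quad\text{for all admitted }s.
\end{equation}
Indeed, for very large and very small $s$ this is immediate. On $\N$ finitely many $s$ remain, and on $(0,\infty)$ we write $D_s=D_{rs}D_{1/r}$ with a fixed large $r$.

Condition \eqref{B} passes from $X$ to $X^\times$, because $\int f\,D_sh=s\int h\,D_{1/s}f$ gives $\norm{D_s}_{X^\times\to X^\times}\le s\norm{D_{1/s}}_{X\to X}$.

\section{{\bf Blocking technique via level sets}}

\subsection{Discretization}
On the half-line, dilation by a power of $2$ shifts the blocks. On $\N$ there is a rounding error, which the first lemma absorbs.

\begin{lemma}[Shifts]\label{L:shift}
Let $u=\sum_iu_i\chi_{\Delta_i}$, with $u_i\coloneqq0$ for $i\notin\J$. For $t\in\Delta_j$ and $k\ge0$,
\[
u_{j+k}\le D_{2^{-k}}u(t)+2D_{2^{-k-1}}u(t)
\quad\text{and}\quad
u_{j-k}\le D_{2^k}u(t)+D_{2^{k+1}}u(t).
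\]
\end{lemma}

\begin{proof}
On $(0,\infty)$, the first term on each right-hand side equals the left-hand side. Let $\Omega=\N$. If $t>2^j$, all the points averaged in $D_{2^{-k}}u(t)$ lie in $\Delta_{j+k}$. If $t=2^j$, the $2^{k+1}$ points averaged in $D_{2^{-k-1}}u(t)$ include the last $2^k$ points of $\Delta_{j+k}$. This gives the first inequality. For the second we may assume $k\le j$. Then either $\lceil t/2^k\rceil\in\Delta_{j-k}$, or $\lceil t/2^k\rceil=2^{j-k+1}$ and so $\lceil t/2^{k+1}\rceil\in\Delta_{j-k}$.
\end{proof}

The second lemma is classical. We include its short proof.

\begin{lemma}[Averages]\label{L:ave}
Let $X$ have the Fatou property. If $X$ is r.i., then $\norm{Af}_X\le\norm f_X$. If $X$ is a function space satisfying \eqref{B}, then $A$ is bounded on $X$.
\end{lemma}

\begin{proof}
For $0\le\theta<1$ let $R_\theta$ rotate each block $\Delta_j$ cyclically by $\theta2^j$ (by $\lfloor\theta2^j\rfloor$ on $\N$). Then $f\circ R_\theta$ has the same distribution as $f$, and
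\[
Af(t)=\int_0^1f(R_\theta t)\,d\theta .
\]
On $(0,\infty)$, the block containing $t$ lies in $[t/2,2t]$ and has length at least $t/2$, so
\[
Af(t)\le2\int_{1/2}^2D_{1/s}f(t)\,ds .
\]
Integrating these two formulas against $h$ with $\norm h_{X^\times}\le1$, we get the two claims from Tonelli's theorem and (F2).
\end{proof}

\subsection{Block form representations}

\begin{theorem}[Tandori spaces]\label{T:tandori}
Let $X$ be r.i.\ or satisfy \eqref{B}. Then $\norm{\widetilde f}_X\approx\norm{Sf}_X$. In the r.i.\ case,
\[
\tfrac12\norm{Sf}_X\le\norm{\widetilde f}_X\le2\norm{Sf}_X .
\]
\end{theorem}

\begin{proof}
Let $s_j$ be the value of $Sf$ on $\Delta_j$, so that $\widetilde f(2^j)=\sup_{i\ge j}s_i$.

Suppose that $X$ is r.i. Fix $\lambda\ge0$ and consider the sets $\{\widetilde f>\lambda\}$ and $\{Sf>\lambda\}$. If no $s_k$ exceeds $\lambda$, both are empty. If $s_k>\lambda$, they contain $(0,2^k]$ and $\Delta_k$, respectively, so both have measure at least $2^k$. Thus both have infinite measure unless there is a largest such $k$, and in that case both lie in $(0,2^{k+1}]$. Therefore
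\begin{equation}\label{eq:level}
d_{\widetilde f}\le2d_{Sf}\quad\text{and}\quad d_{Sf}\le2d_{\widetilde f}.
\end{equation}
Since $2d_g=d_{D_2g}$ for every $g$, the claim follows from (F3).

Suppose that \eqref{B} holds. For $t\in\Delta_j$ we have $Sf(t)\le\widetilde f(2^j)\le D_2\widetilde f(t)$ and, by Lemma~\ref{L:shift},
\[
\widetilde f(t)\le\sum_{k\ge0}s_{j+k}\le3\sum_{k\ge0}D_{2^{-k}}Sf(t).
\]
Take norms, using (F1) and $\norm{D_{2^{-k}}}_{X\to X}\le C2^{-k\varepsilon}$.
\end{proof}

\begin{theorem}[Down spaces]\label{T:down}
Let $X$ have the Fatou property, and be r.i.\ or satisfy \eqref{B}. Then $\norm f_{X^\downarrow}\approx\norm{Af}_X$ if, and only if, $A$ is bounded on $X$. This is always the case when $X$ is a function space or is r.i. In the r.i.\ case,
\[
\tfrac12\norm{Af}_X\le\norm f_{X^\downarrow}\le2\norm{Af}_X .
\]
\end{theorem}

\begin{proof}
The condition is necessary because $\norm f_{X^\downarrow}\le\norm f_X$. Suppose that $A$ is bounded on $X$, with norm $a$. Since
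\[
\int(Af)h=\sum_j2^{-j}\int_{\Delta_j}f\int_{\Delta_j}h=\int f(Ah),
\]
we also have $\norm{Ah}_{X^\times}\le a\norm h_{X^\times}$. The space $X^\times$ is r.i.\ or satisfies \eqref{B}, so Theorem~\ref{T:tandori} holds for it, say with constant $c$ in both directions. Note that $A$ and $S$ fix every function that is constant on the blocks.

If $g$ is non-increasing and $\norm g_{X^\times}\le1$, then $\widetilde g\le g$, so $\norm{Sg}_{X^\times}\le c$ and
\[
\int fg\le\int f(Sg)=\int(Af)(Sg)\le c\norm{Af}_X .
\]
If $h$ is any function with $\norm h_{X^\times}\le1$, then $\widetilde{Ah}$ is non-increasing and $\norm{\widetilde{Ah}}_{X^\times}\le c\norm{Ah}_{X^\times}\le ca$, so
\[
\int(Af)h=\int f(Ah)\le\int f\,\widetilde{Ah}\le ca\norm f_{X^\downarrow}.
\]
Taking suprema over $g$ and $h$, and using (F2), we obtain
\[
(ca)^{-1}\norm{Af}_X\le\norm f_{X^\downarrow}\le c\norm{Af}_X .
\]
The remaining claims follow from Lemma~\ref{L:ave}, with $a=1$ and $c=2$ in the r.i.\ case.
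\end{proof}

\begin{theorem}[Ces\`aro spaces]\label{T:cesaro}
Suppose that the dilations are bounded on $X$ and $\alpha_X>1$. Then $\norm{\Ha f}_X\approx\norm{Af}_X$. In particular, $A$ is bounded on $X$ if, and only if, $\Ha$ is.
\end{theorem}

\begin{proof}
Let $a_j$ be the value of $Af$ on $\Delta_j$, and let $t\in\Delta_j$. For $r=2t$, and on $\N$ also for $r=2t-1$, we have $\Delta_j\subset(0,r]$ and $r\le2^{j+2}$, whence $\Ha f(r)\ge a_j/4$. Thus $Af\le4D_{1/2}\Ha f$. Conversely, by Lemma~\ref{L:shift},
\[
\Ha f(t)\le2^{-j}\sum_{i\le j}2^ia_i=\sum_{k\ge0}2^{-k}a_{j-k}\le3\sum_{k\ge0}2^{-k}D_{2^k}Af(t).
\]
Since $\alpha_X>1$, the series $\sum_k2^{-k}\norm{D_{2^k}}_{X\to X}$ converges. Take norms and use (F1).
\end{proof}

This completes the proof of the Synopsis.

\section{{\bf About the assumptions and the constants}}

\subsection{The exceptional case}
The proof of Lemma~\ref{L:ave} under \eqref{B} uses dilations by all ratios close to $1$. On $\N$ these are not available, and the conclusion can fail.

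\begin{example}\label{E:counter}
{\it There is a weighted $\ell_1$-space $X$ with $\alpha_X=4/3$ and $\beta_X=4$ for which $\norm f_{X^\downarrow}$ and $\norm{Af}_X$ are not equivalent.}
\end{example}

\begin{proof}
For an integer $m\ge2$, call a move from $k$ to $\lceil k/m\rceil$, or back, a step of cost $m$. The cost of a path is the product of the costs of its steps. Put $P\coloneqq\{2^{i^2}\colon i\ge0\}$, and let $\rho(n)$ be the least cost of a path from $P$ to $n$. Then $\rho=1$ on $P$, and $\rho(n)\le n$ because $1\in P$. Whenever $n=\lceil k/m\rceil$,
\begin{equation}\label{eq:rho}
1\le k/n\le m\quad\text{and}\quad1/m\le\rho(k)/\rho(n)\le m .
\end{equation}
In particular, a path from $p$ to $n$ costs at least $\max\{n/p,p/n\}$. Define
\[
\norm f_X\coloneqq\sum_n\abs{f(n)}\,n^{-1/2}\rho(n)^{1/4}.
\]
This space has the Fatou property, and the norms of the dilations can be computed on the unit vectors $e_n$. By \eqref{eq:rho},
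\[
\frac{\norm{D_me_n}_X}{\norm{e_n}_X}\le m^{1/4}\sqrt n\int_{(n-1)m}^{nm}\frac{dt}{\sqrt t}\le2m^{3/4},
\qquad
\frac{\norm{D_{1/m}e_k}_X}{\norm{e_k}_X}\le\frac{m^{1/2}m^{1/4}}m=m^{-1/4}.
\]
The ratios of consecutive elements of $P$ tend to infinity. So for fixed $m$ and large $p\in P$ we have $\rho(n)\ge\max\{n/p,p/n\}$ on $[p/m,mp]$. Testing on $e_p$ and letting $p\to\infty$ gives $\norm{D_m}_{X\to X}\ge m^{3/4}$ and $\norm{D_{1/m}}_{X\to X}\ge m^{-1/4}$. Hence $\alpha_X=4/3$ and $\beta_X=4$.

Now fix $M\ge2$. A path of cost at most $M$ has at most $\log_2M$ steps, and at most $m+1$ steps of cost $m$ leave any point. So the number of such paths from a given point is bounded in terms of $M$ alone. For large $p\in P$, every such path from $P$ to the block $[p,2p)$ starts at $p$. Consequently, for large $p\in P$ we have $\rho>M$ on at least half of this block. As $Ae_p=p^{-1}\chi_{[p,2p)}$, we get
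\[
\norm{Ae_p}_X\ge\tfrac12(2p)^{-1/2}M^{1/4}\ge\tfrac13M^{1/4}\norm{e_p}_X\ge\tfrac13M^{1/4}\norm{e_p}_{X^\downarrow}.
\]
Since $M$ is arbitrary, the two norms are not equivalent.
\end{proof}

\subsection{The Fatou property and the factor two}

\begin{remark}[Interpolation spaces]
Synopsis~1 of \cite{KT24} is phrased for an interpolation space $X$ between $L_p(0,\infty)$ and $L_q(0,\infty)$, where $1<p<q<\infty$. Such a space is, up to an equivalent norm, a Banach function space. It satisfies \eqref{B}, because $\norm{D_s}_{X\to X}\le C\max\{s^{1/p},s^{1/q}\}$. So the block forms of $\widetilde X$ and $\mathscr CX$ hold for every such $X$. The down norm depends only on $X^\times=X^{\times\times\times}$, so Theorem~\ref{T:down}, applied to $X^{\times\times}$, gives
\[
\norm f_{X^\downarrow}\approx\norm{Af}_{X^{\times\times}} .
\]
Under the Fatou property, which the formal theorems of \cite{KT24} assume, the right-hand side is $\norm{Af}_X$. This assumption cannot simply be dropped. Let $p<r<q$, let $X$ be the closure of $L_p\cap L_q$ in $L_{r,\infty}$, and let $f(t)=t^{-1/r}$. Then $f\in X^{\times\times}\subset X^\downarrow$, but $Af\ge f/2$ and $f\notin X$.\demo
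\end{remark}

\begin{remark}[About Theorems~\ref{T:tandori} and~\ref{T:down}]
None of the four constants can be improved in the class of r.i.\ spaces. Let $0<\delta<1$. For $X=L_1(0,\infty)$, the ratio $\norm{\widetilde f}_X/\norm{Sf}_X$ equals $2$ if $f=\chi_{[1,2)}$, and $(1+\delta)/2$ if $f=\chi_{(0,1+\delta)}$.

For $X=L_\infty(0,\infty)$ we have $\norm f_{X^\downarrow}=\sup_t\Ha f(t)$, since non-increasing probability densities are mixtures of the functions $t^{-1}\chi_{(0,t)}$. Hence the ratio $\norm f_{X^\downarrow}/\norm{Af}_X$ equals $1/2$ if $f=\chi_{[1,2)}$, and $2/(1+\delta)$ if $f=\delta^{-1}\sum_j\chi_{[2^j,(1+\delta)2^j)}$.\demo
\end{remark}

\appendix

\section{{\bf Bibliographical notes}}\label{S:notes}

The block form statements are due to Kiwerski and Tomaszewski \cite{KT24}. So are the estimate of $Sf$ by a dilate of $\widetilde f$ and the plan of passing from Tandori spaces to down spaces by duality.

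The space $\E(X)$, and the view of dilations as shifts on it, go back to Kalton \cite{Kal93}; see also Astashkin \cite{Ast22}. Summing dilations under an assumption on the Boyd indices is a standard device. Series like ours occur in the study of symmetrizations in \cite[Proposition~4.2.8]{KT24}, which follows Hern\'andez and Kalton \cite{HK96}. Here they are applied directly to $\widetilde f$ and $\Ha f$, so that no symmetrization is needed. Bounding a tail supremum by a tail sum is the argument behind the discrete inequality of Gol'dman, Heinig and Stepanov \cite[Proposition~2.1]{GHS96}, which serves as the endpoint estimate in \cite{KT24}.

The contractivity of averaging operators on r.i.\ spaces can be found in \cite[Chapter~2]{BS88}. Testing the down norm against a least decreasing majorant appears in the work of Le\'snik and Maligranda \cite[proof of Theorem~2]{LM15}. The equality $X^\downarrow=\mathscr CX$, which here follows from Theorems~\ref{T:down} and~\ref{T:cesaro}, is due to Sinnamon \cite[Theorem~3.1]{Si01} for r.i.\ spaces. An elementary proof of its dual form for more general spaces is in \cite[Theorems~3 and~6]{LM15}.

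What this note adds is the use of \eqref{eq:level} in place of interpolation, the resulting direct proof with its sharp constants, and Example~\ref{E:counter}.

\end{document}
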